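# Finite non-solvable groups with at most nine automorphism orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let ω(G) be the number of orbits of Aut(G) on a finite group G. Dantas, Garonzi and Bastos classified the non-solvable groups with ω(G) ≤ 6. We classify those with ω(G) = 7, 8 and 9. We also prove that there are infinitely many finite non-solvable groups with ω(G) = n if and only if n ∈ {7, 8} or n ≥ 10.

## 1. Introduction

Laffey and MacHale [LM] proved that A₅ is the only finite non-solvable group with ω(G) ≤ 4. Bastos and Dantas [BD] treated ω(G) ≤ 5. Dantas, Garonzi and Bastos [DGB] classified the non-solvable groups with ω(G) ≤ 6, solving a problem of Stroppel [St], and gave an infinite family with ω(G) = 7.

To our knowledge, six is the best bound previously reached. It is the result quoted in the recent work of Kato [Ka], which treats solvable non-p-groups with five orbits and constructs groups with prescribed numbers of orbits. Beyond six, Kohl [Ko] classified the *simple* groups with few orbits. Bors, Giudici and Praeger [BGP] proved general bounds on the index of the solvable radical.

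Write Lₙ(q) = PSLₙ(q). For q even, let V_q = 𝔽_q² be the natural SL₂(q)-module, and put

$$G_m(q)=V_q^{\,m}\rtimes \mathrm{SL}_2(q).$$

We use the following further notation.

- 2³·L₃(2) and 2⁶·SL₂(8) are the unique non-split extensions of the natural modules by these groups.
- 3·A₆ is the triple cover of A₆.
- 5³:A₅ is the split extension 𝔰𝔩₂(𝔽₅) ⋊ L₂(5).
- 𝔽_q²:SL₂(5), for q = 5, 9, 49, is the split extension given by a faithful two-dimensional representation.

**Theorem A.** *The finite non-solvable groups with ω(G) ≤ 9 are exactly the following.*

| ω(G) | G |
|---|---|
| 4 | A₅ |
| 5 | L₂(7), L₂(8), A₆ |
| 6 | L₃(4), G₁(4) |
| **7** | L₂(11), L₂(16), L₂(27), Sz(8), S₅, M₁₀, SL₂(5), G₁(8), and Gₘ(4) for m ≥ 2 |
| **8** | L₂(13), A₇, S₆, PGL₂(9), SL₂(9), Gₘ(8) for m ≥ 2, and A₅ × (Cₚ)ᵐ for p prime, m ≥ 1 |
| **9** | L₂(32), L₃(3), PSU₃(4), PGL₂(7), SL₂(7), 3·A₆, G₁(16), 2⁶·SL₂(8), AGL₃(2), 2³·L₃(2), 5³:A₅, and 𝔽_q²:SL₂(5) for q = 5, 9, 49 |

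The first three rows are the main theorem of [DGB]. The classifications in the last three rows are new. There are only fourteen groups in the last row, and nine is the last value for which the list is finite:

**Theorem B.** *There are infinitely many finite non-solvable groups G with ω(G) = n if and only if n ∈ {7, 8} or n ≥ 10.*

## 2. Tools

### 2.1. Quoted results

We write X^∞ for the last term of the derived series of X. The first two results below depend on the classification of finite simple groups.

**Kohl's theorem** [Ko]. The non-abelian simple groups with ω ≤ 9 are the simple groups in Theorem A, with the values shown there.

**Hering's theorem** ([He]; see [Li, Appendix 1]). Let X ≤ GLₙ(p) be non-solvable and transitive on non-zero vectors. Then X^∞ is one of:

- SLₐ(q), Sp₂ₐ(q)′ or G₂(2ᵉ)′, on its natural module;
- SL₂(5) on 𝔽_q², with q ∈ {9, 11, 19, 29, 59};
- A₇ on 𝔽₂⁴, SL₂(13) on 𝔽₃⁶, or 2¹⁺⁴.A₅ on 𝔽₃⁴.

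**Higman's theorem** [Hi, Theorem 8.2]. Suppose G/O₂(G) ≅ SL₂(2ᵉ) with e ≥ 2, and an element of order 3 acts fixed-point-freely on O₂(G). Then O₂(G) is elementary abelian and is a direct sum of natural modules.

**Cohomology** [Be]. The 𝔽_q-dimension of H²(SL₂(q), V_q) is 0 for q = 4 and 1 for q = 8, 16. The group H²(L₃(2), 𝔽₂³) has order 2.

We take subgroups, Schur multipliers, and ordinary and Brauer characters of small groups from [At, AB].

We also use two standard facts about an extension G of an H-module N by H.

- If H is faithful on N, an element of the normalizer of H in GL(N) is induced by an automorphism of G exactly when it fixes the extension class in H²(H, N).
- Every 1-cocycle δ: H → N gives an automorphism g ↦ g·δ(gN) of G.

### 2.2. Counting orbits

The following refines [DGB, Lemma 1]. Let 𝒜 = Aut(G), let N ≠ 1 be an elementary abelian characteristic p-subgroup of G, and let H = G/N. We regard N as an 𝔽ₚH-module. We say that h ∈ H *has a fixed vector* if C_N(h) ≠ 0.

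Let ω_𝒜(H) be the number of 𝒜-orbits on H, so that ω_𝒜(H) ≥ ω(H). For h ∈ H, let f(h) be the number of 𝒜-orbits on G meeting the coset h. Then

$$\omega(G)=\omega_{\mathcal A}(H)+\varepsilon,\qquad \varepsilon=\sum_h\,(f(h)-1),\tag{1}$$

where h runs over representatives of the 𝒜-orbits on H.

The N-conjugacy classes in the coset h = gN are the cosets of [N,h]. In particular f(h) = 1 if h has no fixed vector. If h has order n and Trₕ = 1 + h + ⋯ + hⁿ⁻¹, then

$$(gv)^n=g^n\cdot \mathrm{Tr}_h(v)\qquad(v\in N).\tag{2}$$

Call h *good* if N is a projective 𝔽ₚ⟨h⟩-module. All p′-elements are good. A *fixed pair* is a pair (h, v) with h good and 0 ≠ v ∈ C_N(h).

**Lemma 1.** *If h is good, then f(h) − 1 is the number of 𝒜-orbits of fixed pairs whose first entry lies in the orbit of h.*

*Proof.* By projectivity, Trₕ has image C_N(h) and kernel [N,h]. Also gⁿ ∈ C_N(h). By (2), taking n-th powers gives a bijection from the N-classes in gN onto C_N(h). These bijections are compatible with 𝒜, and the zero vector accounts for one orbit. ∎

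We use the following notation throughout:

- μ is the number of 𝒜-orbits of fixed pairs;
- t is the number of 𝒜-orbits on N∖{0};
- s is the number of 𝒜-orbits of non-identity good elements having a fixed vector.

Lemma 1 gives

$$\varepsilon\ge\mu\ge t+s.\tag{3}$$

To separate orbits of vectors v, we use the order of the stabilizer H_v and the composition length of the submodule generated by v. Both are 𝒜-invariant.

**Lemma 2.**

1. *If r ≠ p is prime, every subgroup C_r × C_r of H contains an element of order r with a fixed vector.*
2. *Let p = 2, and let an involution z invert an element x of odd order that has no fixed vector. Then z is good and has a fixed vector.*
3. *If H contains a four-group and a dihedral group of order 2r, with r an odd prime, then s ≥ 1.*

*Proof.* Part 1 is standard coprime action. In part 2, extend scalars to an algebraically closed field. Then z interchanges the λ- and λ⁻¹-eigenspaces of x, and λ ≠ λ⁻¹ for every eigenvalue. So N is a free ⟨z⟩-module. Part 3 follows from parts 1 and 2. ∎

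Four-groups and dihedral subgroups are used in a similar way in [DGB].

## 3. The groups in Theorem A

This section verifies the values of ω in the table and excludes some closely related groups.

**Lemma 3.** *The non-trivial groups with trivial solvable radical and ω ≤ 9 are the simple groups in Theorem A, together with S₅, M₁₀ (ω = 7), S₆, PGL₂(9) (ω = 8) and PGL₂(7) (ω = 9).*

*Proof.* Write the socle as $\prod S_i^{m_i}$, with the Sᵢ pairwise non-isomorphic simple groups. Its number of automorphism orbits is $\prod\binom{m_i+\omega(S_i)-1}{m_i}$; see [St, 3.17]. Since ω(Sᵢ) ≥ 4, this is at least 10 unless the socle is a simple group S. By Kohl's theorem we may assume S < G ≤ Aut(S), and then ω(S) ≤ 8.

For S = A₅, L₂(7), L₂(8), A₆, the values of ω(G) are recorded in the proof of [DGB, Lemma 2]. They are those stated, together with ω(Aut L₂(8)) = 11 and ω(Aut A₆) = 13.

In the other cases G contains a subgroup S.r with r prime. By [At], the following element orders occur outside S.

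| S.r | orders | S.r | orders |
|---|---|---|---|
| L₃(4).2₁, L₃(4).2₂ | 2, 4, 6, 8 | L₂(16).2, S₇ | 2, 4, 6, 10 |
| L₃(4).2₃ | 2, 6, 8, 10 | L₂(27).2 | 2, 4, 26, 28 |
| L₃(4).3 | 3, 6, 15, 21 | L₂(27).3 | 3, 6, 9 |
| L₂(11).2 | 2, 4, 10, 12 | Sz(8).3 | 3, 6, 12, 15 |
| L₂(13).2 | 2, 4, 12, 14 | | |

Adding the number of these orders to ω(S) gives at least 10. ∎

**Lemma 4.** *The groups SL₂(5), SL₂(9), A₅ × (Cₚ)ᵐ, SL₂(7) and 3·A₆ have ω = 7, 8, 8, 9 and 9 respectively.*

*Proof.* Both factors of A₅ × (Cₚ)ᵐ are characteristic, so ω = 4·2.

We have Aut SL₂(q) = PΓL₂(q). Non-scalar elements of SL₂(q) are GL₂(q)-conjugate exactly when they have the same trace. So for odd q, ω(SL₂(q)) is 2 plus the number of Galois orbits on 𝔽_q. This gives the three stated values.

Let G = 3·A₆ and N = Z(G). All automorphisms of A₆ lift to G. The Sylow 3-subgroups of G are extraspecial, so f(h) = 1 for h of order 3. Moreover N ≅ Λ²P, where P ≅ (𝔽₉, +) is a Sylow 3-subgroup of L₂(9).

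An outer diagonal automorphism acts on P as multiplication by a non-square, which has determinant −1 over 𝔽₃. So it inverts N. It also fixes every class of 3′-elements of A₆. Hence there is one orbit of fixed pairs for each of the orders 1, 2, 4, 5, and ω(G) = 5 + 4. ∎

**Lemma 5.** *Let q ∈ {4, 8, 16}, and let G be an extension of N = (V_q)ᵐ by H = SL₂(q).*

1. *If G splits, then ω(G) = ω(H) + 2 for m = 1, and ω(G) = ω(H) + 3 for m ≥ 2.*
2. *If G does not split, then either ω(G) ≥ 10, or G ≅ 2⁶·SL₂(8) and ω(G) = 9.*

The formula for m ≥ 2 in part 1 is [DGB, Theorem 3].

*Proof.* Every element of H is good, so ε = μ. The only non-identity elements with a fixed vector are the involutions. Fix an involution z, and write N = V_q ⊗ 𝔽_qᵐ.

If G splits, then 𝒜 induces all of Aut(H), and it induces GLₘ(q) on the second tensor factor. The non-zero vectors form one orbit for each possible rank. The pairs (z, v) lie in one orbit. This proves part 1.

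Suppose G does not split. Then q ≥ 8, and the extension class is a non-zero vector c ∈ H²(H, N) ≅ 𝔽_qᵐ. The submodule N₀ = V_q ⊗ ⟨c⟩ is the unique smallest submodule modulo which the extension splits, so it is characteristic.

If m ≥ 2, there are three disjoint invariant sets of vectors: N₀∖{0}, the rank one vectors outside N₀, and the rank two vectors. The first two contain vectors fixed by z. So μ ≥ 5 and ω(G) ≥ 10.

Let m = 1. The scalars permute the non-zero cohomology classes regularly. Hence G is unique up to isomorphism, and the group X induced by 𝒜 on N is a complement to the scalars in ΓL₂(q). In particular X ≅ Aut(H). Also t = 1.

The Sylow 2-subgroup T = C_H(z) acts trivially on the line C_N(z), and |C_X(z)/T| = log₂q. For q = 16 there are therefore at least four orbits on the 15 non-zero vectors of this line, so ω(G) ≥ 12.

For q = 8, the group C_X(z)/T has order 3 and acts on the line with a non-trivial field automorphism. Its orbits on non-zero vectors have lengths 1, 3, 3. So μ = 4 and ω(G) = 9. ∎

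**Lemma 6.** *Let W = 𝔽₂³, and let G be any extension of N = Wᵐ by H = L₃(2). Then ω(G) = 9 if m = 1, and ω(G) ≥ 10 otherwise.*

*Proof.* Outer automorphisms of H interchange W and its dual. So 𝒜 induces only inner automorphisms on H, and ω_𝒜(H) = 6.

Let x and y have orders 3 and 4, and let z = y². Since x has a fixed vector, f(x) ≥ 2. The element y is a single Jordan block on W, so C_N(y) = Tr_z(N) ≠ 0. If g lifts y, then g⁴ ∈ C_N(y). By (2), the coset g²N contains elements of orders 2 and 4, so f(z) ≥ 2.

Thus ω(G) ≥ 8 + t. For m > 1 we have t ≥ 2, as required.

Let m = 1. Then f(1) = f(x) = 2, and elements of order 7 have no fixed vector. The group AGL₃(2) has a complement to its translation subgroup that is transitive on the eight vectors, with point stabilizers of order 21. Let δ be the corresponding cocycle. Since y and z fix none of the eight points, δ(y) ∉ [N,y] and δ(z) ∉ [N,z].

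The cosets y and z consist of two and four N-classes respectively. The automorphism defined by δ fuses these classes in pairs. So f(y) = 1 and f(z) = 2, and ω(G) = 6 + 3. ∎

**Lemma 7.** *ω(5³:A₅) = 9.*

*Proof.* On N = 𝔰𝔩₂(𝔽₅), the group 𝒜 induces 𝔽₅^× × PGL₂(5). So ω_𝒜(H) = 4. Also t = 3, the orbits being given by the determinant: zero, a non-zero square, or a non-square. Elements of orders 2 and 3 have one-dimensional fixed spaces, so each order gives one orbit of fixed pairs. Thus μ = 5.

The permutation module 𝔽₅⁵ is uniserial with factors of dimensions 1, 3, 1, so H¹(H, N) ≠ 0. Let h have order 5. Restriction to the Sylow subgroup ⟨h⟩ is injective on H¹, so some cocycle has δ(h) ∉ [N,h]. As |N : [N,h]| = 5, the multiples of δ fuse all N-classes in the coset h. So f(h) = 1 and ω(G) = 4 + 5. ∎

**Lemma 8.** *Suppose H is SL₂(5) or SL₂(9), p is odd, and the involution of H acts on N as −1. Then G splits over N, and f(h) ≥ 2 whenever h has a fixed vector. Moreover, ω(𝔽_q²:SL₂(5)) = 9 for q = 5, 9, 49.*

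*Proof.* The involutions of G are conjugate under N, and their centralizers are complements to N. The elements that commute with some involution form an 𝒜-invariant set. This set meets each coset of N in exactly one N-class. The first assertion follows.

Now let G = 𝔽_q²:SL₂(5). The module N is the only faithful irreducible 𝔽ₚH-module of dimension 2 over its endomorphism field. So 𝒜 induces all of Aut(H), and ω_𝒜(H) = 7. It also induces the scalars 𝔽_q^×.

For q = 5 and 9, the 6 or 10 lines of N are the fixed lines of the Sylow p-subgroups of H. So t = 1. The only non-identity elements with fixed vectors are those of order p, and they form one orbit. For such h the scalars are transitive on the non-zero elements of N/[N,h], so f(h) = 2. Hence ε = 2.

For q = 49, no non-identity element has a fixed vector. The eigenlines of the elements of orders 3 and 4 have stabilizers C₆ and C₄. They form H-orbits of lengths 20 and 30, which exhaust the 50 lines. So ε = t = 2. ∎

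## 4. The list in Theorem A is complete

Let G be non-solvable with ω(G) ≤ 9. We argue by induction on |G|. By Lemma 3 we may assume that the solvable radical is non-trivial.

Choose a minimal non-trivial characteristic subgroup N of G inside the radical. It is an elementary abelian p-group, and we use the notation of §2.2. The group H is non-solvable, and

$$\varepsilon\le 9-\omega_{\mathcal A}(H)\le 9-\omega(H).\tag{4}$$

Since ε ≥ 1, induction shows that H is in the table with ω(H) ≤ 8. Below, a case is *excluded* if it violates (4).

The module N is irreducible for 𝒜. By Clifford's theorem, it is a direct sum of twists of one irreducible 𝔽ₚH-submodule W by automorphisms of H. In particular Oₚ(H) acts trivially on N. Put E = End_H(W) and d = dim_E W, so that d is the degree of an irreducible Brauer character of H.

We use two observations.

**(R)** If d ≥ 2 and N ≠ W, then some orbit on N does not meet W. Indeed, some vector generates a submodule of composition length 2.

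**(T)** Suppose that t = 1 and L = (H/C_H(N))^∞ ≠ 1. Then one of the following holds:

- p = 2 and (L, N) is (SL₂(q), V_q), (L₃(2), 𝔽₂³), (A₆, 𝔽₂⁴) or (A₇, 𝔽₂⁴);
- p is odd, L is SL₂(5) or SL₂(9), and d = 2.

To see (T), let X be the group induced by 𝒜 on N. Then L is a non-solvable normal subgroup of X^∞. No group in Hering's list has a proper such subgroup, so L = X^∞. Now compare that list with the possibilities for H.

### 4.1. The case where H^∞ centralizes N

At least three primes divide |H^∞|. So s ≥ 2, ε ≥ 3 and ω(H) ≤ 6. Thus H is perfect and N is central. For H = L₃(4) we have s ≥ 3, which is excluded.

Suppose H is A₅, L₂(7), L₂(8) or A₆. By minimality, N ∩ G′ is 1 or N.

- If N ∩ G′ = 1, then G = H × N and ω(G) = 2ω(H). So H = A₅.
- If N ≤ G′, then G is perfect. The Schur multipliers have orders 2, 2, 1 and 6, so G is SL₂(5), SL₂(7), SL₂(9) or 3·A₆.

It remains to exclude H = G₁(4). Its element orders are 1, 2, 3, 4, 5. For odd p this gives s ≥ 3, so p = 2. The elements of orders 1, 3, 5 already contribute at least 3 to ε. It therefore suffices to prove f(v) ≥ 2 for 0 ≠ v ∈ V = O₂(H).

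Let R be the preimage of V. As N is central and G is transitive on V∖{0}, all elements of R∖N have the same square c. If c ≠ 1, factor out a hyperplane of N not containing c. This gives a 2-group with a unique involution that maps onto (C₂)⁴. That is impossible, as such a group is cyclic or generalized quaternion. So R is elementary abelian, and is a module for S = G/R ≅ SL₂(4).

Let T be a Sylow 2-subgroup of S, and let R_T be the preimage in R of the line C_V(T). Choose 1 ≠ z ∈ T and an element x of order 3 inverted by z. The decomposition R = N ⊕ [R,x] is z-invariant. Hence [R,z] maps isomorphically onto [V,z] = C_V(T).

Since T normalizes [R,z], it centralizes [R,z]. So T centralizes R_T = N ⊕ [R,z]. Coprime action of N_S(T)/T ≅ C₃ now gives

$$R_T=N\oplus[R_T,N_S(T)].$$

The five lines C_V(T) partition the non-zero vectors of V. So the union of the five subgroups [R_T, N_S(T)] is an 𝒜-invariant set meeting each coset of N in R exactly once. Hence f(v) ≥ 2.

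*From now on H^∞ acts non-trivially on N.* In particular, if H is almost simple, it acts faithfully on W.

### 4.2. H is almost simple and ω(H) ≥ 6

Suppose ω(H) ≥ 7. Lemma 2(3) gives s ≥ 1, so ω(H) = 7 and t = s = 1. By (T), N = V₁₆ with H = SL₂(16), or |N| = 16 with H = S₅ or M₁₀.

- If H = SL₂(16), Lemma 5 gives G ≅ G₁(16).
- The group M₁₀ has elements of order 8, so it does not embed in GL₄(2).
- If H = S₅, then N restricts to V₄ on A₅, so a 3-cycle has no fixed vector. It is inverted by both an even and an odd involution. Lemma 2(2) gives s ≥ 2, a contradiction.

Suppose H = L₃(4). By (T), t ≥ 2. We show that s ≥ 2, which excludes this case.

- For p ≥ 5, apply Lemma 2(1) with r = 2 and r = 3.
- For p = 2, apply Lemma 2(1) with r = 3, and Lemma 2(2) to a dihedral subgroup of order 10.
- For p = 3, an involution has a fixed vector. So does an element of order 5 in a Frobenius subgroup 2⁴:5, since it permutes the non-trivial weight spaces of 2⁴ in cycles of length 5.

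### 4.3. H = L₂(8)

Here ε ≤ 4. If p = d = 2, Lemma 5 shows that G is in the table. We prove μ ≥ 5 in all other cases.

Let T be a Sylow 2-subgroup of H. Distinct Sylow 2-subgroups meet trivially, so a non-trivial stabilizer T_v is a Sylow 2-subgroup of H_v. It therefore suffices to show three things:

- involutions are good;
- there are non-zero vectors v, w with |T_v| > |T_w| > 1;
- some non-identity good element of odd order has a fixed vector.

The first two give four orbits of fixed pairs, and the third gives another.

Let p be odd, so that involutions are good. All seven non-trivial characters of T occur in W, and an element of order 7 permutes their weight spaces cyclically. Take v in one of these weight spaces, and let w be a sum of non-zero vectors from two of them. Then |T_v| = 4 and |T_w| = 2.

The element of order 7 has a fixed vector, and it is good unless p = 7. For p = 7, the pair (degree, value on an element of order 3) of the Brauer character is (7, −2), (7, 1) or (8, −1). So an element of order 3 has a fixed vector.

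Let p = 2. By Steinberg's tensor product theorem, each absolutely irreducible constituent of N is a tensor product of two or three twists of V₈. An involution z ∈ T acts freely on such a product. So z is good, and dim_E C_W(z) = d/2 ≥ 2, whereas dim_E C_W(T) = 1. Take 0 ≠ v ∈ C_W(T) and w ∈ C_W(z)∖C_W(T). An element of order 3 has both primitive cube roots of unity as eigenvalues on each tensor factor, so it has a fixed vector.

### 4.4. H = L₂(7)

Again ε ≤ 4.

**Let p = 2.** If d = 8, then N is projective and elements of orders 2, 3, 4, 7 have fixed vectors. So s ≥ 4, which is excluded.

Thus d = 3. Suppose N contains W ⊕ W\*. Consider the vectors (v, 0), (v, φ) and (v, ψ), where v and φ are non-zero, φ(v) = 0 and ψ(v) = 1. Their stabilizers have orders 24, 8 and 6. Elements of orders 1 and 3 then give μ ≥ 5. So N ≅ Wᵐ, and Lemma 6 shows that G is AGL₃(2) or 2³·L₃(2).

**Let p be odd.** By (T), t ≥ 2. The possible Brauer characters have the following values on p-regular elements.

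| d | order 2 | order 3 | order 4 |
|---|---|---|---|
| 3 | −1 | 0 | 1 |
| 5 | 1 | −1 | −1 |
| 6 | 2 | 0 | 0 |
| 7 | −1 | 1 | −1 |
| 8 | 0 | −1 | 0 |

So elements of orders 2 and 4 have fixed vectors. If p ≠ 3, so do elements of order 3, and μ ≥ 5. If p = 3, then d ∈ {3, 6, 7}, and we again obtain μ ≥ 5:

- If d = 7, elements of order 7 have a fixed vector, so s ≥ 3.
- If d = 6, the permutation module on seven points is 𝔽₃ ⊕ W. The projections to W of e₁ and e₁ − e₂ have stabilizers S₄ and C₂ × C₂. These give at least 3 + 2 orbits of fixed pairs.
- If d = 3, then E = 𝔽₉ and W has 91 lines. A four-group has three one-dimensional weight spaces and no fixed vector. An element of order 3 normalizing it permutes these spaces cyclically. So each of the 21 + 28 subgroups of order 2 or 3 has a one-dimensional fixed space, and some non-zero vector has stabilizer of order prime to 6. No non-zero vector is fixed by elements of both orders 3 and 4, since its stabilizer would contain a four-group. Hence t ≥ 3.

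### 4.5. H = A₆

Again ε ≤ 4. We exclude every p.

**Let p = 2.** Then d is 4 or 8. If d = 8, then N is projective. If d = 4, elements of order 5 have no fixed vector, so involutions are good by Lemma 2(2). A module for C₄ is free if it is free over C₂. So in both cases elements of orders 2 and 4 are good.

With Lemma 2(1) for r = 3, this gives s ≥ 3. Hence t = 1, and |N| = 16 by (T). Exactly one of the two classes of elements of order 3 has fixed vectors on this module. So ω_𝒜(H) ≥ 6 and ω(G) ≥ 10.

**Let p ≥ 5.** By (T), t ≥ 2. The values of the Brauer character on elements of orders 1, 2, 4 are (5, 1, −1), (8, 0, 0), (9, 1, 1) or (10, −2, 0). So elements of orders 2 and 4 have fixed vectors. With Lemma 2(1) we get s ≥ 3 and μ ≥ 5.

**Let p = 3.** Identify H with L₂(9). Let U be the natural SL₂(9)-module and U′ its Frobenius twist. The non-trivial absolutely irreducible modules are S²U, S²U′, S²U ⊗ S²U′ and U ⊗ U′. On the first three, every 3′-element has a fixed vector. Then s ≥ 3, and t ≥ 2 by (T), which is excluded.

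So d = 4, and W is the sum-zero submodule of the permutation module 𝔽₃⁶ modulo the constants. The images of (1,1,1,0,0,0) and (1,−1,0,0,0,0) have stabilizers of orders 18 and 12. Hence the elements of orders 1 and 2 contribute at least 4 to ε. It suffices to show f(x) ≥ 2 for x of order 3.

Let x lie in the unitriangular Sylow subgroup P ≅ (𝔽₉, +). Computing in U ⊗ U′ gives

$$\mathrm{Tr}_x(N)=C_N(P)\ne0,\qquad \ker \mathrm{Tr}_x=[N,P].$$

Indeed, Trₓ = (x − 1)² sends the lowest weight vector to a non-zero multiple of the highest weight vector, and kills the other three weight vectors.

Let P̃ be the preimage of P in G. Commutation in P̃ induces an N_H(P)-equivariant map Λ²P → N/[N,P]. Let λ generate 𝔽₉^×. The element diag(λ, λ⁻¹) acts on Λ²P by the norm of λ², which is 1. It acts on N/[N,P] by λ⁴ = −1. So the map is zero, and [P̃, P̃] ≤ ker Trₓ.

Let g lift x. By (2), all P̃-conjugates of g have the same cube. Hence g³ ∈ C_N(P) = Trₓ(N). By (2) again, gN contains elements of orders 3 and 9. So f(x) ≥ 2.

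### 4.6. H = A₅

Here ε ≤ 5. If d = 2, then p = 2, and Lemma 5 gives G ≅ Gₘ(4).

**Let d = 4.** Then p ≠ 5, and the permutation module on five points is 𝔽ₚ ⊕ W. The projections of e₁ and e₁ + e₂ have stabilizers A₄ and S₃.

If p = 2, then N is projective, and these two vectors give μ ≥ 6. If p is odd, the projection of e₁ + e₂ − e₃ − e₄ has stabilizer of order 2. Then elements of orders 1 and 2 give μ ≥ 6.

**Let d = 5.** Then p ≥ 5, and the 2-transitive permutation module on six points is 𝔽ₚ ⊕ W. The projections of e₁, e₁ + e₂ and e₁ − e₂ have stabilizers of orders 10, 4 and 2. So μ ≥ 6.

**Let d = 3.** Then p is odd. Over an algebraic closure k of E, the module W becomes 𝔰𝔩₂(k) for an embedding A₅ ≤ PGL₂(k). Every non-identity element of PGL₂(k) has a one-dimensional fixed space. The stabilizer of a non-zero vector is isomorphic to k^× or (k, +). So all non-trivial stabilizers in H of non-zero vectors of W have prime order, and each of the orders 2, 3, 5 occurs.

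For p > 5 this gives μ ≥ 6. For p = 3 or 5 it gives five orbits of fixed pairs.

If p = 3, then E = 𝔽₉ and W has 91 lines, while H has only 31 subgroups of prime order. So some vector has trivial stabilizer, and μ ≥ 6.

If p = 5, then N = W by (R). Suppose G does not split. No non-identity scalar fixes the extension class, so the group induced by 𝒜 on N embeds in S₅. The centralizer in S₅ of an element x of order 3 has order 6. No subgroup of it is transitive on the four non-zero vectors of C_N(x), so μ ≥ 6. Hence G splits, and G ≅ 5³:A₅.

### 4.7. H = A₅ × (C_r)ᵐ or H = Gₘ(q)

For H = A₅ × (C_r)ᵐ, Lemma 2(3) gives ε ≥ 2, which is excluded.

Let H = Gₘ(q), with q ∈ {4, 8}. Then ε ≤ 3, and ε ≤ 2 if q = 8.

If p is odd, apply Lemma 2(1) to a four-group in O₂(H) and to one in a complement. This gives s ≥ 2. Since t ≥ 2 by (T), this is excluded.

So p = 2, and N is a module for SL₂(q).

- If q = 4 and d = 4, the stabilizers A₄ and S₃ found in §4.6 give μ ≥ 4, using elements of orders 1 and 3.
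- If q = 8 and d > 2, then t ≥ 2 by (T), and elements of order 3 have fixed vectors by §4.3. So μ ≥ 3.

Thus d = 2, and an element of order 3 acts fixed-point-freely on O₂(G). By Higman's theorem O₂(G) is a direct sum of natural modules. Lemma 5 shows that G is in the table.

### 4.8. H = SL₂(5) or SL₂(9)

Here ε ≤ 2 or ε ≤ 1 respectively. Let z be the involution of H. The subgroup C_N(z) is characteristic in G. So either z acts trivially, or p is odd and z acts as −1.

**Suppose z acts trivially.** If p is odd, a subgroup Q₈ acts through a four-group. So z and some element of order 4 have fixed vectors, and μ ≥ 3. Thus p = 2.

The case H = SL₂(9) is excluded by Lemma 2(1). If H = SL₂(5) and d = 4, then μ ≥ 4 as in §4.7. So H = SL₂(5) and N ≅ (V₄)ᵐ. We show that f(z) ≥ 2, and that f(y) ≥ 2 for y of order 4. This gives ε ≥ 3.

The preimage R of ⟨z⟩ is abelian, and G/R ≅ A₅ acts on it. By coprime action, each of the ten subgroups of order 3 in A₅ fixes exactly one element of R∖N. Since |R∖N| ≥ 16, we get f(z) ≥ 2.

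Suppose f(y) = 1. The elements g ∈ G whose image has order 4 then form one orbit. By the Frattini argument, some such g inverts an element of order 3, and some such g inverts an element of order 5. So for every such g, the element g² ∈ R commutes with elements of both orders 3 and 5. No proper subgroup of A₅ has order divisible by 15, so g² ∈ Z(G).

But the squares of the elements of gN form a coset of [N,g] ≠ 0, while Z(G) ∩ N = 1. This is a contradiction.

**Suppose z acts as −1.** By Lemma 8, G splits, and every orbit of non-identity elements with fixed vectors contributes to ε.

If H = SL₂(9), some element of order 3 has a fixed vector. This is automatic for p = 3 and follows from Lemma 2(1) otherwise. So ε ≥ 2, which is excluded.

Thus H = SL₂(5). As H has nine conjugacy classes, (4) forces 𝒜 to induce an outer automorphism of H.

If d is 4 or 6, elements of order 3 have fixed vectors: either p = 3, or the character value is 1 or 0 respectively. Also t ≥ 2 by (T), so this is excluded. Hence d = 2, and E = 𝔽ₚ(√5).

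If p is 3 or 5, elements of order p have fixed vectors. So t = 1, and N = W by (R). Thus G ≅ 𝔽_q²:SL₂(5) with q = 9 or 5.

Let p > 5. Then no non-identity element has a fixed vector, and t ≤ 2.

Suppose first that E = 𝔽ₚ, so that p ≥ 11. An outer automorphism sends W to a non-isomorphic module W′, so N ≅ (W ⊕ W′)ᵐ. If m > 1, there are vectors generating submodules of lengths 1, 2 and 3. Hence m = 1, and 𝒜 is transitive on the vectors w + w′ with both components non-zero.

Automorphisms acting trivially on H act as scalars on W and on W′. So Aut(H) ≅ S₅ is transitive on the (p + 1)² ≥ 144 pairs of lines {⟨w⟩, ⟨w′⟩}. This is impossible.

Therefore |E| = p² and N ≅ Wᵐ. The field E is the centre of End_H(N), so 𝒜 acts E-semilinearly. Since 12 divides p² − 1, elements of orders 3 and 4 have eigenlines in W. Line stabilizers in H are cyclic, and H has no element of order 12. So these eigenlines give two different orbits of vectors.

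By (R), N = W. Every line must be an eigenline of one of the 10 cyclic subgroups of order 3 or the 15 of order 4. Thus p² + 1 ≤ 50. So p = 7 and G ≅ 𝔽₄₉²:SL₂(5).

All possibilities for H have been treated, and Theorem A is proved. ∎

## 5. Proof of Theorem B

Theorem A settles n ≤ 9. By Lemma 5, ω(Gₘ(16)) = 10 for all m ≥ 2. We use three more constructions. Throughout, B is a cyclic group of order $p^{\beta-1}$, where β ≥ 2 and p is any odd prime. Thus ω(B) = β.

**Direct products.** We have ω(A₅ × B) = 4β. Varying p gives infinitely many groups for every n ≥ 8 divisible by 4.

**Frobenius groups.** Let ℓ ≡ ±1 (mod 5) be prime. Let W = 𝔽_ℓ² be a faithful module for H = SL₂(5), and let G = Wᵐ ⋊ H with m ≥ 2.

Outer automorphisms of H do not preserve W, so ω_𝒜(H) = 9. Also f(h) = 1 for h ≠ 1. The group induced by 𝒜 on W ⊗ 𝔽_ℓᵐ is H ∘ GLₘ(ℓ). It has one orbit of rank two vectors. It has π orbits of rank one vectors, where π is the number of A₅-orbits on the lines of W. So ω(G) = 10 + π.

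By the orbit-counting lemma,

$$\pi=\frac{\ell+1+30\,\delta_4+40\,\delta_3+48\,\delta_5}{60},$$

where δ_r = 1 if r divides ℓ − 1, and δ_r = 0 otherwise. The primes ℓ = 11, 131, 419, 1091 give π = 1, 3, 7, 19. Varying m settles **n = 11, 13, 17, 29**.

**Central products.** Let P be a solvable group with a central involution z. Let G = K ∘ P, where K = SL₂(5) and z is identified with the involution of K. Both K = G^∞ and P = C_G(K) are characteristic. So Aut(G) = Aut(K) × Aut(P)_z, where Aut(P)_z is the stabilizer of z.

Let a and b be the numbers of orbits of Aut(P)_z on P and on P/⟨z⟩. An element of G whose image in G/P ≅ A₅ has odd order is uniquely xu, with x ∈ K of odd order and u ∈ P. These elements form 3a orbits.

Every other element is yu = (yz)(zu), with y ∈ K of order 4. All such y are conjugate in K, so these elements form b orbits. Hence

$$\omega(K\circ P)=3a+b.$$

We apply this to the following groups. In each, z is the involution of the displayed factor $C_{2^k}$, and z is characteristic.

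**(i)** Let $P=Q=C_{2^k}\times B$ with k ≥ 1. Then a = (k + 1)β and b = kβ. So ω = (4k + 3)β.

**(ii)** Let $P=Q=C_{2^k}\times (C_2)^m$ with k ≥ 2 and m ≥ 1. An orbit is determined by the order of its elements and by whether they are squares. So a = 2k. The elements u and uz lie in the same orbit unless u ∈ ⟨z⟩, so b = 2k − 1. Thus ω = 8k − 1.

**(iii)** Let P = Q ⋊ ⟨τ⟩, where Q is as in (i) or (ii) and the involution τ inverts Q. The subgroup Q is generated by the elements of order greater than 2, so it is characteristic. All its automorphisms extend to P. The automorphisms fixing Q pointwise and sending τ to τu, for u ∈ Q, make P∖Q a single orbit. So a and b each increase by 1, and ω increases by 4.

**(iv)** Let Q be as in (i) with k ≥ 2, and let φ: Q → ⟨z⟩ be the non-trivial homomorphism. Note that φ(z) = 1. Let P = Q ⋊ ⟨τ⟩, where the involution τ acts by u ↦ u⁻¹φ(u).

Here Q = C_P(B) is characteristic, and all its automorphisms extend to P. We have (τu)² = φ(u). For u ∈ ker φ, the map τ ↦ τu extends the identity on Q to an automorphism. So P∖Q consists of two orbits, each closed under multiplication by z. Thus a and b each increase by 2, and ω increases by 8.

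Varying p or m gives infinitely many groups for each of the following values.

| Construction | Values of n | Range |
|---|---|---|
| (i), (iii) with β = 2 | 8k + 6, 8k + 10 | k ≥ 1 |
| (ii), (iii) | 8k − 1, 8k + 3 | k ≥ 2 |
| (i), (iii) with β = 3 | 12k + 9, 12k + 13 | k ≥ 1 |
| (iv) with β = 3 | 12k + 17 | k ≥ 2 |

The first row covers all n ≡ 2 (mod 4) with n ≥ 14. The second covers all n ≡ 3 (mod 4) with n ≥ 15. The last two cover all n ≡ 1 (mod 4) with n ≥ 21, except 29. The multiples of 4 and the values 10, 11, 13, 17, 29 were settled above. This proves Theorem B. ∎

## References

[AB] C. Jansen, K. Lux, R. Parker, R. Wilson, *An Atlas of Brauer Characters*, Oxford University Press, 1995.

[At] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, *Atlas of Finite Groups*, Oxford University Press, 1985.

[BD] R. Bastos, A. C. Dantas, On finite groups with few automorphism orbits, *Comm. Algebra* 44 (2016); arXiv:1507.04373.

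[Be] G. W. Bell, On the cohomology of the finite special linear groups I, II, *J. Algebra* 54 (1978), 216–238, 239–259.

[BGP] A. Bors, M. Giudici, C. E. Praeger, Automorphism orbits and element orders in finite groups: almost-solubility and the Monster, arXiv:1910.11781.

[DGB] A. C. Dantas, M. Garonzi, R. Bastos, Finite groups with six or seven automorphism orbits, *J. Group Theory* 20 (2017), 945–954; arXiv:1512.07594.

[He] C. Hering, Transitive linear groups and linear groups which contain irreducible subgroups of prime order II, *J. Algebra* 93 (1985), 151–164.

[Hi] G. Higman, *Odd Characterizations of Finite Simple Groups*, lecture notes, University of Michigan, 1968. The theorem is also stated in S. Astill, arXiv:1209.5542, Theorem 1.39.

[Ka] J. Kato, Finite non-p-groups with 5 automorphism orbits, arXiv:2610.00786.

[Ko] S. Kohl, Classifying finite simple groups with respect to the number of orbits under the action of the automorphism group, *Comm. Algebra* 32 (2004), 4785–4794.

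[Li] M. W. Liebeck, The affine permutation groups of rank three, *Proc. London Math. Soc.* 54 (1987), 477–516.

[LM] T. J. Laffey, D. MacHale, Automorphism orbits of finite groups, *J. Austral. Math. Soc. Ser. A* 40 (1986), 253–260.

[St] M. Stroppel, Locally compact groups with many automorphisms, *J. Group Theory* 4 (2001), 427–455.
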